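\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks,colorlinks,breaklinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Large Galois orbits for orbit collisions]{Large Galois orbits for orbit collisions of polynomials in normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge 2$, and let $c_1,c_2$ be algebraic numbers which are not related by a symmetry or by complex conjugation (for instance, rational numbers with different absolute values). We prove that every parameter $t$ for which the orbits of $c_1$ and $c_2$ under $z^d+t$ first meet at time $n$ has degree at least $\varepsilon d^{\delta n}$, where $\delta>0$ depends only on $d$. This comes from a logarithmic bound for the time of a collision, uniform over all non-exceptional polynomials of degree $d$ in normal form. The main tool is a quantitative theorem on multiplicative relations among values of B\"ottcher coordinates.
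\end{abstract}

\maketitle

\section{Introduction}

The principle of unlikely intersections predicts that marked points in an $m$-parameter family of polynomials satisfy more than $m$ independent orbit relations only on a thin set of parameters, unless some relation holds identically. The case in which each relation makes a point preperiodic is now well understood. It was treated by Baker and DeMarco \cite{BD} for $z^d+t$, by Ghioca, Hsia and Nguyen \cite{GHN} for $m$-parameter families in normal form, and recently for general families in \cite{DAO}. These parameters have canonical height zero, so equidistribution applies to them. It also applies when the orbits are required to hit a fixed target \cite{GS}.

A collision $f^n(c_1)=f^n(c_2)$ is different, because it does not make the canonical heights small. DeMarco, Ghioca, Krieger, Nguyen, Tucker and Ye \cite{DGKNTY} conjectured that collision parameters have bounded height. They identified a lower bound for the degree of such a parameter as the hard step. In this paper we prove an exponential lower bound.

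We regard $\Qbar$ as a subfield of $\C$, and we write $h$ for the absolute logarithmic Weil height. The orbits of $x$ and $y$ under $f$ \emph{merge at time $n\ge1$} if $f^n(x)=f^n(y)$ and $f^{n-1}(x)\ne f^{n-1}(y)$.

\begin{thm}
\label{main result}
Let $d\ge2$ and $f_t(z):=z^d+t$. Let $c_1,c_2\in\Qbar$ satisfy $c_1^d\ne c_2^d$ and
\begin{equation}
\label{not real}
\sigma(c_1)^d\ne\omega\cdot\overline{\sigma(c_2)}^{\,d}\quad\text{whenever $\sigma\in\Gal(\Qbar/\Q)$ and $\omega^{d-1}=1$.}
\end{equation}
There exist $\delta>0$ depending only on $d$, and $\varepsilon>0$ depending only on $d,c_1,c_2$, with the following property. If the orbits of $c_1$ and $c_2$ under $f_t$ merge at time $n$, then
$$[\Q(t):\Q]\ge\varepsilon d^{\delta n}\qquad\text{and}\qquad h(t)\le\varepsilon^{-1}\log\bigl(2[\Q(t):\Q]\bigr).$$
\end{thm}

The hypotheses hold, for example, if $c_1,c_2\in\Q$ and $|c_1|\neq|c_2|$. The degree of $t$ is always $O(d^n)$, so exponential growth is the correct order. Collisions at unequal times have bounded height by \cite[Section~3]{DGKNTY}. Thus the second inequality gives the bounded height conjecture for these marked points up to the logarithm of the degree. The first inequality also gives a case of the Zilber--Pink principle. Fix $c_3,c_4\in\Qbar$. Only finitely many parameters $t$ as in the theorem satisfy a second relation $f_t^k(c_3)=f_t^\ell(c_4)$ which is not an identity in $t$ and has $k,\ell\le\delta n/2$.

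The degree bounds in \cite{DGKNTY} come from Eisenstein's criterion or from $p$-adic B\"ottcher coordinates, which relate $t$ to a root of unity when the orbits escape at a finite place. In general there is no such place. For instance, if $d=2$, $c_1=1$ and $c_2=3$, then all collision parameters are algebraic integers. Our proof works at a complex place, where there is no local Galois action to exploit.

The method applies to all polynomials in \emph{normal form} $f(z)=z^d+t_1z^{d-2}+\cdots+t_{d-1}$, and so to the families of \cite{GHN} with any number of parameters. We call $f$ \emph{exceptional} if it is conjugate to $z^d$ or to $\pm T_d$, where $T_d$ is the Chebyshev polynomial. Put $h(f):=h(1:t_1:\cdots:t_{d-1})$ and $G_f(z):=\lim d^{-n}\log^+|f^n(z)|$. Let $\bar f$ be the complex conjugate of $f$. A \emph{periodic curve} of $(f,g)$ is an irreducible curve in $\bA^2$ which dominates both factors and is periodic under $(x,y)\mapsto(f(x),g(y))$.

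\begin{thm}
\label{uniform result}
For each $d\ge2$ there is a constant $C$ with the following property. Let $f\in\Qbar[z]$ be a non-exceptional polynomial of degree $d$ in normal form, and suppose that the orbits of $x,y\in\Qbar$ merge at time $n$. Let $B\ge2$ satisfy
$$[\Q(f,x,y):\Q]\le B,\qquad h(f)\le B,\qquad G_f(x)\ge\frac{1+h(x)}{B}.$$
Then either $n\le C\log B$, or there is $k\le C\log B$ such that $\bigl(f^k(x),\overline{f^k(y)}\bigr)$ lies on a periodic curve of $(f,\bar f)$.
\end{thm}

Bell, Matsuzawa and Satriano \cite{BMS} bounded the merging time for a fixed map and points in a fixed number field. In Theorem~\ref{uniform result} both the map and the field may vary. When one of the two points is fixed, the second alternative causes no loss.

\begin{thm}
\label{small orbits}
Let $f\in\Qbar[z]$ be non-exceptional of degree $d\ge2$, and let $c\in\Qbar$ be a point which is not preperiodic. There exist $\delta=\delta(d)>0$ and $\varepsilon=\varepsilon(f,c)>0$ such that every $x$ whose orbit merges with the orbit of $c$ at time $n$ satisfies $[\Q(x):\Q]\ge\varepsilon d^{\delta n}$.
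\end{thm}

Boxall, Jones and Schmidt \cite{BJS} bounded the number of irreducible factors of $f^n(X)-f^n(c)$ by counting algebraic points on transcendental curves. Such a count does not exclude an individual factor of small degree. Bounds for individual points were obtained by Schmidt \cite{Schmidt} using escape at a finite place.

These results are deduced from a transcendence estimate. Let $\gamma_f$ be the largest value of $G_f$ at a critical point of $f$. The B\"ottcher coordinate $\phi_f(z)=z+O(1/z)$ maps $\Omega_f:=\{G_f>\gamma_f\}$ conformally onto $\{|u|>e^{\gamma_f}\}$. It satisfies $\phi_f\circ f=\phi_f^d$ and $\log|\phi_f|=G_f$. For $x\in\Omega_f$ and $y\in\Omega_g$, we say that $(f,x)$ and $(g,y)$ are \emph{$\Delta$-linked with exponents $(p,q)$} if
\begin{itemize}
\item $\phi_f(x)^p=\phi_g(y)^q$, where $p,q$ are integers between $1$ and $\Delta$; and
\item $(f^k(x),g^k(y))$ lies on a periodic curve of $(f,g)$ for some $k\geq 0$ with $d^k\le\Delta$.
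\end{itemize}

\begin{thm}
\label{linear forms}
For $d\ge2$ and $r\ge1$ there is a constant $C=C(d,r)$ with the following property. Let $f_1,\dots,f_r$ be non-exceptional polynomials of degree $d$ in normal form, let $x_i\in\Omega_{f_i}$, and let $a\in\Z^r\setminus\{0\}$. Let $B\ge2$ and $H\ge1$. Assume that all $f_i$ and $x_i$ are defined over one number field of degree at most $B$, and that
$$h(f_i)\le B,\qquad|a_i|\le B,\qquad h(x_i)\le BH,\qquad G_{f_i}(x_i)\ge H/B\qquad(1\le i\le r).$$
If $\Lambda:=\prod_i\phi_{f_i}(x_i)^{a_i}$ satisfies $|\Lambda-1|\le\exp(-B^CH)$, then $\Lambda=1$. Moreover, $a$ is then a $\Q$-linear combination of vectors $p\mathbf e_i-q\mathbf e_k$, where $i\neq k$ and the pairs $(f_i,x_i)$, $(f_k,x_k)$ are $B^C$-linked with exponents $(p,q)$.
\end{thm}

The qualitative theory is due to Nguyen \cite{Nguyen}; see also \cite{Xie}. Nguyen used Mahler's method to put a tail of the orbit of $(x_1,\dots,x_r)$ on a hypersurface, and then applied the classification of Medvedev and Scanlon \cite{MS}. We take from his paper the use of an auxiliary polynomial, the elimination of one B\"ottcher value at a time, and the use of complex conjugates to express $G_f$. His argument needs infinitely many iterates, so it cannot tell when a relation first appears. Our new ingredient is a zero estimate which needs only $O(\log B)$ iterates.

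We do not prove the bounded height conjecture itself. The approach through degrees would need Theorem~\ref{main result} with $\delta=1$, and our $\delta$ is small. Also, \eqref{not real} is a restriction of the method. We use a collision through the equality $G_f(x)=G_f(y)$, and this equality carries no information when $f$ is real and $y=\bar x$.

The paper is arranged as follows. In Section~\ref{section useful} we collect known results and prove Proposition~\ref{slow growth}: a curve whose degree stays below $\Delta$ for $O(\log\Delta)$ iterates is preperiodic. In Section~\ref{section estimate} we combine this with an auxiliary polynomial to prove Theorem~\ref{linear forms}. In Section~\ref{section proof} we apply that theorem to $x,\bar x,y,\bar y$. This bounds the order of the root of unity $\phi_f(x)/\phi_f(y)$ polynomially in $B$, while that order grows exponentially with the merging time.

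\section{Useful results}
\label{section useful}

The letter $\kappa$ denotes a positive constant which depends only on $d$ (and on $r$, when it is present) and may change from one occurrence to the next.

Let $f$ be in normal form. For an absolute value $|\cdot|_v$ extending a standard one on $\Q$, put $R_v:=\max(1,|t_1|_v,\dots,|t_{d-1}|_v)$. We omit $v$ for the usual absolute value on $\C$. With $\hhat_f$ denoting the canonical height, we have the standard estimates
\begin{equation}
\label{standard}
G_f(z)\le\log\max(|z|,R)+\kappa,\qquad\gamma_f\le\log R+\kappa,\qquad|\hhat_f-h|\le\kappa(1+h(f)).
\end{equation}
Write the inverse of $\phi_f$ as $\psi_f(u)=u\bigl(1+\sum_{m\ge2}b_mu^{-m}\bigr)$.

\begin{lemma}
\label{coefficients}
Let $f\in\Qbar[z]$. Then $b_m\in\Q(f)$ and $|b_m|_v\le\rho_v^m$, where $\rho_v:=|d|_v^{-2}R_v$ if $v$ is finite and $\rho_v:=\kappa R_v$ if $v$ is archimedean.
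\end{lemma}

\begin{proof}
Compare coefficients in $f(\psi_f(u))=\psi_f(u^d)$. This expresses $db_m$ as a $\Z$-linear combination of $b_{m/d}$, of products of at least two $b$'s with index sum $m$, and of terms $t_{i-1}\prod b_{m_l}$ with $i\ge2$ and $\sum m_l=m-i$. By induction, $b_m\in\Q(f)$ and $|b_m|_v\le R_v^m|d|_v^{1-2m}$ for finite $v$. Over $\C$, the area theorem gives $|b_m|\le e^{m\gamma_f}$. We apply this and \eqref{standard} to each Galois conjugate of $f$.
\end{proof}

The next statement is contained in the proof of \cite[Theorem~1.1]{BD}. That proof uses only that the canonical heights tend to zero along a sequence of distinct parameters; see \cite[Sections~2.3 and~3]{BD}.

\begin{thm}[\cite{BD}]
\label{bogomolov}
Let $f_t(z)=z^d+t$, and let $c_1,c_2\in\Qbar$ with $c_1^d\ne c_2^d$. There is $\varepsilon_0>0$ such that $\hhat_{f_t}(c_1)+\hhat_{f_t}(c_2)\ge\varepsilon_0$ for all but finitely many $t\in\Qbar$.
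\end{thm}

We also need two classical facts about composition of polynomials. Below, left and right factors are taken with respect to composition. Two polynomials are \emph{equivalent} if they differ by composition on the right with a linear polynomial.

\begin{thm}[\cite{Engstrom}]
\label{engstrom}
Let $P_1\circ Q_1=P_2\circ Q_2$ be nonconstant complex polynomials. Then $P_1,P_2$ have a common left factor of degree $\gcd(\deg P_1,\deg P_2)$, and $Q_1,Q_2$ have a common right factor of degree $\gcd(\deg Q_1,\deg Q_2)$. If $\deg P_1=\deg P_2$, then $P_2=P_1\circ L$ and $Q_1=L\circ Q_2$ for some linear $L$.
\end{thm}

The second fact (see \cite[Section~3]{Milnor}) is the following.
\begin{equation}
\label{exceptional}
\parbox{0.85\textwidth}{If $f^N(\theta(s))=\theta(s^{d^N})$ for some $N\ge1$ and some nonconstant Laurent polynomial $\theta$, then $f$ is exceptional.}
\end{equation}

The following proposition is the geometric core of the paper. Invariant curves were classified in \cite{MS}, and the degree growth of iterates of curves is studied in \cite{SY}. What we need is a statement about logarithmically many iterates, with a constant independent of the polynomials.

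\begin{prop}
\label{slow growth}
There is a constant $C_0=C_0(d)$ with the following property. Let $f,g\in\C[z]$ be non-exceptional of degree $d$ in normal form, and let $F:=(f,g)$. Let $Z\subset\bA^2$ be an irreducible curve dominating both factors. Let $\Delta\ge2$, let $K\ge C_0\log\Delta$ be an integer, and assume that $Z_j:=F^j(Z)$ has degree at most $\Delta$ for $0\le j\le K$. Then there are $j\le K$ and positive integers $p,q\le C_0\Delta$ such that $Z_j$ is periodic and
$$\phi_f(x)^p=\phi_g(y)^q\quad\text{for all }(x,y)\in Z_j\cap(\Omega_f\times\Omega_g).$$
Moreover, $(f,g)$ has only countably many periodic curves.
\end{prop}

\begin{proof}
Let $Y_j$ be the normalization of $Z_j$, and let $p_j\colon Y_j\to Y_{j+1}$ be the finite morphism induced by $F$. Let $\alpha_j,\beta_j\le\Delta$ be the degrees of the two coordinate functions on $Y_j$. With $e_j:=\deg p_j$, we have
\begin{equation}
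\label{degrees}
e_j\alpha_{j+1}=d\alpha_j\quad\text{and}\quad e_j\beta_{j+1}=d\beta_j.
\end{equation}
In particular, a composition of $k$ consecutive maps $p_j$ has degree at least $d^k/\Delta$. We take $C_0$ large enough for all the indices constructed below to be smaller than $K-\log_2\Delta$.

\begin{lemma}
\label{affine lines}
There is $j_1\le\kappa\log\Delta$ such that for $j_1\le j<K-\log_2\Delta$ we have $Y_j\cong\bA^1$, $e_j=d$ and $\gcd(\alpha_j,\beta_j,d)=1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{affine lines}]
The Euler characteristic of the affine curve $Y_0$ is at least $-\Delta^2$. By Riemann--Hurwitz, $\chi(Y_0)\le\deg(Y_0\to Y_j)\,\chi(Y_j)$. Let $j_0$ be minimal with $d^{j_0}>\Delta^3$. For $j\ge j_0$ we get $\chi(Y_j)\ge0$, so $Y_j$ is $\bA^1$ or $\Gm$. Note that $\bA^1$ has no finite map to $\Gm$.

Let $k$ be minimal with $d^k>2d\Delta^2$, and put $j_1:=j_0+k$. Suppose that $Y_{j_1}\cong\Gm$. Then $Y_{j_0}\cong\Gm$, and in suitable coordinates the map $Y_{j_0}\to Y_{j_1}$ is $s\mapsto s^e$ with $e>2d\Delta$. One of the two coordinate functions on $Y_{j_0}$, say the first, has a pole at $s=\infty$. It is a Laurent polynomial $U(s)$ with exponents in $[-\Delta,\Delta]$. Let $a$ be its degree.

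Since $\phi_f(U(s))^{d^k}=\phi_f(f^k(U(s)))$ is a series in $s^{-e}$, after rescaling $s$ we have $\phi_f(U(s))=s^a(1+O(s^{-e}))$. So $U(s)=\psi_f(s^a)(1+O(s^{-e}))$, and therefore
$$f(U(s))-U(s^d)=O(s^{ad-e}).$$
The left side has exponents at least $-d\Delta$, and $ad-e<-d\Delta$. Hence it vanishes, which contradicts \eqref{exceptional}. Thus $Y_j\cong\bA^1$ for all $j\ge j_1$.

For such $j$, the coordinate functions are polynomials $U_j,V_j$ with
$$f\circ U_j=U_{j+1}\circ p_j\quad\text{and}\quad g\circ V_j=V_{j+1}\circ p_j.$$
Three applications of Theorem~\ref{engstrom} show that $U_j$, $V_j$ and $p_j$ have a common right factor of degree $\gcd(\alpha_j,\beta_j,e_j)$. This degree is $1$, because $(U_j,V_j)$ is birational onto its image. By \eqref{degrees}, $e_j$ divides $d\gcd(\alpha_j,\beta_j)$, and so $e_j\mid d$.

If $e_j<d$, then a prime factor of $d/e_j$ divides $\alpha_{j+1}$ and $\beta_{j+1}$. It cannot divide $e_{j+1}$, so $e_{j+1}<d$ as well. Then the degree $\alpha_i$ at least doubles at each step from $j$ to $K$, which forces $K-j\le\log_2\Delta$.
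\end{proof}

By \eqref{degrees}, the degrees $\alpha:=\alpha_j$ and $\beta:=\beta_j$ are constant in the range given by Lemma~\ref{affine lines}. The next lemma concerns one coordinate at a time.

\begin{lemma}
\label{chains}
Let $U_0,\dots,U_I$ be polynomials of degree $\alpha$ such that $f\circ U_j=U_{j+1}\circ p_j$ with $\deg p_j=d$. Put $k:=\lceil\log_2\alpha\rceil$, $j_*:=2k+d+3$ and $N:=d!$, and assume $I\ge j_*$.
\begin{itemize}
\item[(a)] $U_j$ and $U_{j+N}$ are equivalent for $j_*\le j\le I-N$.
\item[(b)] If $\alpha>1$ and $\gcd(\alpha,d)=1$, then $f$ has a periodic cycle consisting of critical values.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{chains}]
Write $\alpha=\alpha'\nu$ with $\alpha'\mid d^k$ and $\gcd(\nu,d)=1$. For $j\ge k$, the polynomial $U_j$ is a left factor of $f^k\circ U_{j-k}$. By Theorem~\ref{engstrom}, $U_j$ and $f^k$ have a common left factor of degree $\alpha'$, and all left factors of $f^k$ of this degree are equivalent. Fix one, say $W$, and write $U_j=W\circ A_j$ with $\deg A_j=\nu$. If $\nu=1$ we are done, so assume $\nu>1$.

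Both $W$ and $f\circ W$ are left factors of $f^{k+1}$. Hence $f\circ W=W\circ\tilde f$ for a polynomial $\tilde f$ of degree $d$, and $\tilde f$ is non-exceptional by \eqref{exceptional}. By Theorem~\ref{engstrom}, $\tilde f\circ A_j=L\circ A_{j+1}\circ p_j$ for a linear $L$ with $W\circ L=W$. Replacing $A_{j+1}$ by $L\circ A_{j+1}$ for $j=k,k+1,\dots$ in turn, we may assume
$$\tilde f\circ A_j=A_{j+1}\circ p_j\qquad(k\le j<I).$$
Since $\nu$ and $d$ are coprime, $\C(A_j,p_j)=\C(s)$. Comparing degrees, we see that $(A_j,p_j)$ is the normalization map of the whole curve $\tilde f(z)=A_{j+1}(s')$. Let $S_j\neq\emptyset$ be the set of finite critical values of $A_j$. We obtain:
\begin{itemize}
\item[(i)] every point of $\tilde f^{-1}(S_{j+1})$ which is not critical for $\tilde f$ lies in $S_j$;
\item[(ii)] $\tilde f(S_j)\subset S_{j+1}$.
\end{itemize}
The total ramification of $\tilde f$ on $\C$ is $d-1$, so (i) gives $|S_j|\ge d|S_{j+1}|-2(d-1)$. That is,
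$$|S_j|-2\ge d\,(|S_{j+1}|-2).$$
As $|S_k|<d^k$, it follows that $|S_j|\le2$ for $j\ge2k$. If $j\ge2k$ and $|S_{j+1}|=2$, then $|S_j|=2$ and equality holds throughout. In that case all critical points of $\tilde f$ are simple and map into $S_{j+1}$, and $S_j$ consists of the remaining points of $\tilde f^{-1}(S_{j+1})$.

Suppose $|S_{2k+3}|=2$. We claim that $S_{2k+1}=S_{2k+2}$. If $d\ge3$, the $d-1$ simple critical points cannot lie in one fibre, so both sets equal the set of critical values of $\tilde f$. If $d=2$, both sets contain the critical value and are symmetric about the critical point. This proves the claim. Conjugate $\tilde f$ so that this common set is $\{\pm2\}$. Then $d^2(\tilde f^2-4)=(z^2-4)(\tilde f')^2$, where the exponent $2$ denotes a square. So $\tilde f=\pm T_d$, a contradiction.

Hence $S_j=\{w_j\}$ for all $j\ge2k+3$, and $A_j$ is equivalent to $w_j+s^\nu$. By (ii), $w_{j+1}=\tilde f(w_j)$. By (i), $w_{j+1}$ is a critical value of $\tilde f$. There are at most $d-1$ critical values, so $w_{j_*}$ lies in a cycle of critical values of length at most $d-1$. This proves (a). It also proves (b), since $W$ is linear in that case.
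\end{proof}

We return to the proposition. By the two lemmas, there is $j_2\le\kappa\log\Delta$ such that the polynomials $U_{j_2+iN}$ are all equivalent to one polynomial $U$, and the $V_{j_2+iN}$ are all equivalent to one polynomial $V$. Here $0\le i\le D+2$, where $D:=d^N$. It follows that
$$f^N\circ U=U\circ f_1\quad\text{and}\quad g^N\circ V=V\circ g_1$$
for polynomials $f_1,g_1$ of degree $D$. Replacing $U$ and $V$ by equivalent polynomials, we may take $f_1$ and $g_1$ in normal form.

Each curve $Z_{j_2+iN}$ is parametrized by $(U,V\circ L_i)$ for some linear $L_i$. We can choose these successively so that
\begin{equation}
\label{linear chain}
g_1\circ L_i=L_{i+1}\circ f_1\qquad(0\le i\le D+1).
\end{equation}
Indeed, suppose $L_i$ is chosen, and parametrize the next curve by $(U,V\circ L)$. Then $F^N$ is given on the parameters by a polynomial $P$ with $U\circ P=U\circ f_1$ and $V\circ L\circ P=V\circ g_1\circ L_i$. By Theorem~\ref{engstrom}, $P=\tau\circ f_1$ and $g_1\circ L_i=\tau'\circ L\circ P$, where $\tau,\tau'$ are linear, $U\circ\tau=U$ and $V\circ\tau'=V$. We take $L_{i+1}:=\tau'\circ L\circ\tau$.

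The terms of degree $D-1$ in \eqref{linear chain} show that $L_i(s)=\lambda_is$ for $i\le D+1$. So $g_1(\lambda_is)=\lambda_i^Df_1(s)$ for $i\le D$. By \eqref{exceptional}, $f_1$ has a nonzero term of some degree $e<D$. Hence $\lambda_i^{D-e}$ is independent of $i$, and two of $\lambda_0,\dots,\lambda_D$ coincide.

We conclude that some $Z_j$ is periodic, with a period $M\le DN$. After renaming $V$, it is parametrized by $(U,V)$, where $f^M\circ U=U\circ f_2$ and $g^M\circ V=V\circ f_2$ for one polynomial $f_2$ of degree $d^M$ in normal form. Thus $G_f\circ U=\alpha G_{f_2}$ and $G_g\circ V=\beta G_{f_2}$, and so
\begin{equation}
\label{ratio}
\beta G_f(x)=\alpha G_g(y)\quad\text{on }Z_j.
\end{equation}

The series $\chi:=\phi_f\circ U\circ\psi_{f_2}$ satisfies $\chi(u^{d^M})=\chi(u)^{d^M}$. Therefore $\chi(u)=\xi u^\alpha$ with $\xi^{d^M-1}=1$, and similarly for $V$. With $p:=\beta(d^M-1)$ and $q:=\alpha(d^M-1)$, we get $\phi_f(U(s))^p=\phi_g(V(s))^q$ for large $s$. The set where both sides are defined is $\{G_{f_2}>\max(\gamma_f/\alpha,\gamma_g/\beta)\}$. It is connected by the maximum principle, so the identity holds on all of it.

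Finally, for given $p,q$, the equation $\phi_f(x)^p=\phi_g(y)^q$ has finitely many branches at $(\infty,\infty)$. By what we have proved, every cycle of periodic curves contains a curve having one of these branches. So there are only countably many cycles.
\end{proof}

\begin{lemma}
\label{unicritical curves}
Let $f_t=z^d+t$ and $f_s=z^d+s$ be non-exceptional. Suppose that $(x,y)$ lies on a periodic curve of $(f_t,f_s)$ and that $G_{f_t}(x)=G_{f_s}(y)>0$. Then $t=\omega s$ and $x=\omega y$ for some $\omega$ with $\omega^{d-1}=1$.
\end{lemma}

\begin{proof}
Apply the preceding proof to the given curve, with $K$ large. Equation \eqref{ratio} is preserved by $F$, so it holds on the whole cycle, and hence $\alpha=\beta$. By Lemma~\ref{affine lines}, $\alpha$ is coprime to $d$. The only critical value $t$ of $f_t$ is not fixed, because $t\ne0$. So $\alpha=1$ by Lemma~\ref{chains}(b).

Thus the curves of the cycle are lines $x=\lambda_jy+\mu_j$, and $f_t(\lambda_jy+\mu_j)=\lambda_{j+1}f_s(y)+\mu_{j+1}$. This gives $\mu_j=0$, $\lambda_{j+1}=\lambda_j^d$ and $t=\lambda_{j+1}s$ for all $j$. The lemma follows with $\omega=t/s$.
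\end{proof}

\section{Proof of the transcendence estimate}
\label{section estimate}

We keep the notation and hypotheses of Theorem~\ref{linear forms}. Put $F:=(f_1,\dots,f_r)$ and $z^{(j)}:=F^j(x_1,\dots,x_r)$. The \emph{size} of a nonzero polynomial $P$ over $\Qbar$ is $\max(1,\deg P,h(P))$, where $h(P)$ is the projective height of its vector of coefficients.

\begin{prop}
\label{one link}
There is $C_1=C_1(d,r)$ such that, if $|\Lambda-1|\le\exp(-B^{C_1}H)$, then two of the pairs $(f_i,x_i)$ with distinct indices are $B^{C_1}$-linked.
\end{prop}

\begin{proof}
We first construct a hypersurface which contains a long stretch of the orbit.

\begin{lemma}
\label{auxiliary}
There are $\kappa_1=\kappa_1(d,r)$ and a nonzero $P\in\Z[X_1,\dots,X_r]$ of size at most $B^{\kappa_1}$ such that $P(z^{(j)})=0$ whenever $d^j\ge B^{\kappa_1}$ and $|\Lambda-1|\le\exp(-B^{\kappa_1}d^jH)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{auxiliary}]
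Replacing $a$ by $-a$ if necessary, we may assume $\sum a_i\ge0$. Then some $a_i$ is positive. Choose integers
$$Q:=\lceil\kappa_0B^3\rceil,\qquad N:=\lceil2rB^2Q^{r-1}\rceil,\qquad M:=QN,$$
where $\kappa_0=\kappa_0(d,r)$ is large. For $P$ of degree at most $N$ in each variable, expand
$$P(\psi_{f_1}(u_1),\dots,\psi_{f_r}(u_r))=(u_1\cdots u_r)^N\sum_{\mu\in\Z_{\ge0}^r}\ell_\mu(P)u^{-\mu}.$$
Let $\rho_v$ be the largest of the $r$ numbers given by Lemma~\ref{coefficients}, and put $|\mu|:=\sum\mu_i$. The coefficients of the linear form $\ell_\mu$ are bounded by $\rho_v^{|\mu|}$ at finite places and by $2^{rN}(2\rho_v)^{|\mu|}$ at archimedean places.

Split the set $\{\mu\in\Z_{\geq0}^r:|\mu|\le M\}$ into congruence classes modulo $\Z a$. Subtracting $a$ does not increase $|\mu|$. Hence each class contains an element with $\mu_i<a_i$ for some $i$, and there are at most $rB(M+1)^{r-1}$ classes. For each class $\mathcal C$ we impose the condition
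\begin{equation}
\label{conditions}
\sum_{\mu\in\mathcal C}\ell_\mu(P)=0.
\end{equation}
These linear forms have height at most $\kappa BM$ and are defined over a field of degree at most $B$. The number $(N+1)^r$ of unknowns is at least $2B$ times the number of conditions. Siegel's lemma \cite[Theorem~2.9.19]{BG} gives a nonzero solution $P$ with integer coefficients bounded by $e^{\kappa BM}$. In particular $P$ has size at most $B^\kappa$.

Put $\tau:=d^jH$ and $u_i:=\phi_{f_i}(x_i)^{d^j}$, so that $z^{(j)}_i=\psi_{f_i}(u_i)$ and $u^a=\Lambda^{d^j}$. By \eqref{standard} and the hypotheses,
$$\tau/B\le\log|u_i|\le\kappa B^2\tau,\qquad h(z_i^{(j)})\le\kappa B\tau,\qquad\log\rho\le\kappa B^2,$$
where $\rho$ corresponds to the usual absolute value. If $\kappa_1$ is large, then $\tau\ge\kappa_0B^3$ and $|\Lambda-1|\le e^{-M\tau}$. The first of these gives
$$|\ell_\mu(P)u^{-\mu}|\le e^{\kappa BM}\,2^{-|\mu|}e^{-|\mu|\tau/(2B)}.$$
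So the terms with $|\mu|>M$ contribute at most $e^{\kappa BM-M\tau/(2B)}$ to $\sum\ell_\mu(P)u^{-\mu}$.

Within a class $\mathcal C$, fix $\mu_0$ and write $\mu=\mu_0+l_\mu a$ with $|l_\mu|\le M$. By \eqref{conditions},
$$\sum_{\mu\in\mathcal C}\ell_\mu(P)u^{-\mu}=\sum_{\mu\in\mathcal C}\ell_\mu(P)u^{-\mu}\bigl(1-\Lambda^{l_\mu d^j}\bigr),$$
and $|1-\Lambda^{l_\mu d^j}|\le\kappa M\tau e^{-M\tau}\le\kappa e^{-M\tau/2}$. Altogether,
$$\log|P(z^{(j)})|\le\kappa BM+\kappa B^2N\tau-\frac{M\tau}{2B}.$$
If $P(z^{(j)})\ne0$, then Liouville's inequality gives $\log|P(z^{(j)})|\ge-\kappa B^2M-\kappa B^2N\tau$. It follows that $M\tau\le\kappa B^3(M+N\tau)$, where $\kappa$ does not depend on $\kappa_0$. This is false for large $\kappa_0$, because $\tau$ and $M/N$ are both at least $\kappa_0B^3$.
\end{proof}

We now turn to the zero estimate. For polynomials of size at most $\Delta$ in at most $r$ variables, we use the following standard bounds (see \cite[Section~1.6]{BG}). Here $\kappa_2=\kappa_2(d,r)\geq 1$ is fixed.
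\begin{itemize}
\item An irreducible factor has size at most $\kappa_2\Delta$. In one variable, a root has height at most $\kappa_2\Delta$.
\item A nonzero resultant of two such polynomials has size at most $\kappa_2\Delta^2$.
\item The pullback by $F^s$ has size at most $\kappa_2Bd^s\Delta$.
\end{itemize}
Call a time $j$ \emph{$(m,\Delta)$-dependent} if some nonzero polynomial of size at most $\Delta$ vanishes at $(z_1^{(j)},\dots,z_m^{(j)})$. Put $\Delta_r:=B^{\kappa_1}$, and for $m=r,\dots,2$ define
$$K_m:=\lceil C_0\log(\kappa_2\Delta_m)\rceil,\qquad\Delta_m':=\kappa_2(\kappa_2^2Bd\Delta_m)^2,\qquad\Delta_{m-1}:=\kappa_2Bd^{K_m}\Delta'_m.$$
All $\Delta_m$ are at most $B^\kappa$. Put $W_1:=0$ and $W_m:=K_2+\cdots+K_m\le\kappa\log B$.

By \eqref{standard}, $h(z_i^{(j)})\ge d^j/B^2-\kappa$ once $d^j\ge\kappa B^3$. So we can choose $J\le\kappa\log B$ with $d^J\ge B^{\kappa_1}$ and
\begin{equation}
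\label{large heights}
h(z_i^{(j)})>\kappa_2^2\Delta_1\quad\text{for all $i$ and all $j\ge J$.}
\end{equation}
If $C_1$ is large, Lemma~\ref{auxiliary} shows that every $j\in[J,J+W_r]$ is $(r,\Delta_r)$-dependent.

Let $m$ be minimal such that every $j\in[J,J+W_m]$ is $(m,\Delta_m)$-dependent. Then $m\ge2$ by \eqref{large heights}. (In particular, the hypothesis cannot hold when $r=1$.) By minimality, some $j_0\in[J,J+W_{m-1}]$ is not $(m-1,\Delta_{m-1})$-dependent. Pulling back by iterates of $F$, we see that
\begin{equation}
\label{independent}
\text{no $j\in[j_0,j_0+K_m]$ is $(m-1,\Delta'_m)$-dependent.}
\end{equation}

For each $j$ in this interval, choose an irreducible $P_j\in\Qbar[X_1,\dots,X_m]$ of size at most $\kappa_2\Delta_m$ vanishing at $z^{(j)}$. It involves $X_m$ by \eqref{independent}. The resultant of $P_j$ and $P_{j+1}\circ F$ with respect to $X_m$ vanishes at $z^{(j)}$. If it were nonzero, it would have size at most $\Delta_m'$, contrary to \eqref{independent}. Hence
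\begin{equation}
\label{divides}
P_j\mid P_{j+1}\circ F\qquad(j_0\le j<j_0+K_m).
\end{equation}

By \eqref{large heights}, $P_{j_0}$ involves a second variable $X_i$. We claim that it involves no others. Specialize the remaining variables to a point $w\in\C^{m-2}$. For $w$ in a dense Zariski open set, the following two properties hold.
\begin{itemize}
\item The specialization of $P_{j_0}$ is nonconstant, and each of its irreducible factors involves both $X_i$ and $X_m$. This follows from the irreducibility of $P_{j_0}$ and Gauss's lemma.
\item For $0\le s\le K_m$, the specialization of $P_{j_0+s}$ at the $s$-th iterate of $w$ is nonzero.
\end{itemize}
Let $Z$ be a component of the slice of $\{P_{j_0}=0\}$ at such a point $w$. By \eqref{divides}, the first $K_m$ iterates of $Z$ under $(f_i,f_m)$ have degree at most $\kappa_2\Delta_m$. By Proposition~\ref{slow growth}, $Z$ is preperiodic, and so it belongs to a fixed countable set of curves.

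For each of these curves, the set of $w$ whose slice contains it is Zariski closed. A dense open subset of $\C^{m-2}$ is not covered by countably many proper closed subsets. So one of these curves $Z$ lies in every slice. Its equation divides $P_{j_0}$, which proves the claim.

Thus $(z_i^{(j_0)},z_m^{(j_0)})\in Z$, and Proposition~\ref{slow growth} applies to $Z$. For some $k\le J+W_r\le\kappa\log B$, the point $(z_i^{(k)},z_m^{(k)})$ therefore lies on a periodic curve, and
$$\phi_{f_i}(x_i)^{pd^k}=\phi_{f_m}(x_m)^{qd^k}\quad\text{with }1\le p,q\le B^\kappa.$$
This is the required link.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear forms}]
We use induction on $r$, and we may assume that all $a_i$ are nonzero. Proposition~\ref{one link} gives a $B^{C_1}$-link between two indices $i\ne k$, with exponents $(p,q)$. Put
$$a':=qa+a_k(p\mathbf e_i-q\mathbf e_k).$$
Then $a'_k=0$, and the entries of $a'$ are at most $B':=2B^{C_1+1}$ in absolute value. The product of B\"ottcher values attached to $a'$ is $\Lambda^q$, and $|\Lambda^q-1|\le2q|\Lambda-1|$ when $C$ is large.

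If $a'=0$, then $\Lambda^q=1$ and $a$ is a multiple of $p\mathbf e_i-q\mathbf e_k$. Otherwise, for large $C$, the induction hypothesis applies to $a'$ with $B'$ in place of $B$. It gives $\Lambda^q=1$ and an expression of the required form for $a'$, and hence for $a$. In both cases $\Lambda=1$, because $|\Lambda-1|<1/q$.
\end{proof}

\section{Proof of our main results}
\label{section proof}

We start with a consequence of Theorem~\ref{linear forms} for points which escape at the same rate.

\begin{prop}
\label{equal rates}
Let $f\in\Qbar[z]$ be non-exceptional of degree $d$ in normal form. Let $x,y\in\Qbar$ and $B\ge2$ satisfy $[\Q(f,x,y):\Q]\le B$, $h(f)\le B$ and
$$G_f(x)=G_f(y)\ge\frac{1+h(x)+h(y)}{B}.$$
Then there is $k\le\kappa\log B$ such that $x':=f^k(x)$ and $y':=f^k(y)$ lie in $\Omega_f$, and $(f,x')$ is $B^\kappa$-linked, with equal exponents, to $(f,y')$ or to $(\bar f,\overline{y'})$.
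\end{prop}

\begin{proof}
We have $\gamma_f\le\kappa B^2$, so $x',y'\in\Omega_f$ for some $k\le\kappa\log B$. Since $\phi_{\bar f}(\bar z)=\overline{\phi_f(z)}$, the equality $G_f(x')=G_f(y')$ reads
$$\phi_f(x')\,\phi_{\bar f}(\overline{x'})\,\phi_f(y')^{-1}\,\phi_{\bar f}(\overline{y'})^{-1}=1.$$
Theorem~\ref{linear forms} applies with $r=4$, with $H=1+h(x)+h(y)$, and with $B^\kappa$ in place of $B$. The four escape rates are equal, so every link has equal exponents. The vector $(1,1,-1,-1)$ is not a combination of $\mathbf e_1-\mathbf e_2$ and $\mathbf e_3-\mathbf e_4$. Hence one of the first two pairs is linked to one of the last two. Taking complex conjugates if necessary, we obtain the result.
\end{proof}

Suppose that the orbits of $x$ and $y$ merge at time $n>k$, and that $x'=f^k(x)$ and $y'=f^k(y)$ lie in $\Omega_f$. Put $\zeta:=\phi_f(x')/\phi_f(y')$. As $\phi_f$ is injective, $\zeta^{d^{n-k}}=1$ and $\zeta^{d^{n-k-1}}\ne1$. The orders of $\zeta,\zeta^d,\dots,\zeta^{d^{n-k}}$ then form a strictly decreasing chain of divisors. Therefore
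\begin{equation}
\label{order}
\text{the order of $\zeta$ divides $d^{n-k}$ and is at least $2^{n-k}$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{uniform result}]
The points $x$ and $y$ have the same escape rate and the same canonical height. So $h(y)\le h(x)+\kappa B$, and Proposition~\ref{equal rates} applies with $B^\kappa$ in place of $B$. We may assume $n>k$. A link between $(f,x')$ and $(f,y')$ gives $\zeta^p=1$ with $p\le B^\kappa$, and then $n\le\kappa\log B$ by \eqref{order}. A link between $(f,x')$ and $(\bar f,\overline{y'})$ gives the second alternative.
\end{proof}

At a finite place we use the local argument of \cite{DGKNTY,Schmidt}. We write $G_{f,v}$ for the $v$-adic escape rate.

\begin{lemma}
\label{finite places}
Let $f$ be in normal form, and let $f,x,y$ be defined over a number field $L$. Suppose that the orbits of $x$ and $y$ merge at time $n$. Let $v$ be a place of $L$ above a prime $p$ with $R_v\le R_0$ and $G_{f,v}(x)\ge\eta>0$. Then $[L:\Q]\ge\varepsilon2^n$, where $\varepsilon>0$ depends only on $d,p,R_0,\eta$.
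\end{lemma}

\begin{proof}
By Lemma~\ref{coefficients}, $\psi_f$ is an isometric bijection of $\{u\in L_v:|u|_v>\rho_v\}$ onto itself. We have $G_{f,v}(z)\le\log\max(|z|_v,R_v)$. So $f^k(x)$ and $f^k(y)$ lie in this set for some $k$ bounded in terms of $d,p,R_0,\eta$. If $n>k$, we obtain $\zeta\in L_v$ satisfying \eqref{order}. For roots of unity whose order divides a power of $d$, the degree $[\Q_p(\zeta):\Q_p]$ is at least a positive constant (depending on $p$ and $d$) times the order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small orbits}]
We may assume that $f$ is in normal form, since conjugation changes degrees by a bounded factor. As $\hhat_f(x)=\hhat_f(c)$, the height of $x$ is bounded. As $\hhat_f(c)>0$, the orbit of $c$ escapes at some place. If this place is finite, we use Lemma~\ref{finite places}. Otherwise, after applying an automorphism of $\Qbar$, we have $G_f(x)=G_f(c)>0$.

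Apply Proposition~\ref{equal rates} with $y=c$, taking $B$ to be a constant times $[\Q(x):\Q]$. We may assume $n>k$. For some $p\le B^\kappa$ we get
$$\zeta^p=1\qquad\text{or}\qquad\zeta^p=\xi^p,\quad\text{where }\xi:=\overline{\phi_f(y')}/\phi_f(y').$$
Let $\xi_0$ be the quotient defined like $\xi$ at the first iterate of $c$ which lies in $\Omega_f$. It depends only on $f$ and $c$, and $\xi$ is a power of it with positive exponent. So the second case occurs only if $\xi_0$ is a root of unity, and then $\zeta^{pq_0}=1$, where $q_0$ is the order of $\xi_0$. In both cases \eqref{order} gives $n\le\kappa\log B+O(1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main result}]
Implied constants may now depend on $d,c_1,c_2$. Each $t$ has at most one merging time, so we may discard finitely many parameters. We discard those for which $f_t$ is exceptional (only $t=0$, and $t=-2$ when $d=2$) and those excluded in Theorem~\ref{bogomolov}. Let $S$ consist of $\infty$, the primes dividing $d$, and the primes above which $c_1$ or $c_2$ is not integral.

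\begin{lemma}
\label{size of t}
Suppose the orbits of $c_1$ and $c_2$ under $f_t$ merge at time $n$. Then $|t|_v\le\max(1,|c_1|_v^d,|c_2|_v^d)/|d|_v$ at every finite place $v$, and $|t|_v=O((2d)^n)$ at every archimedean place. In particular, $h(t)=O(n)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{size of t}]
Put $x_k:=f_t^k(c_1)$ and $y_k:=f_t^k(c_2)$, and let
$$m_k:=\max(|x_k|_v,|y_k|_v),\qquad\theta_k:=|x_k-y_k|_v/m_k.$$
Note that $n\ge2$, because $c_1^d\neq c_2^d$.

Let $v$ be finite, and suppose the stated bound fails. Then $|x_k|_v=|y_k|_v=|t|_v^{d^{k-1}}$ for $k\ge1$, and $0<\theta_1<|d|_v$. We have
$$x_{k+1}-y_{k+1}=\prod_{\xi^d=1}(x_k-\xi y_k),$$
and $|1-\xi|_v\ge|d|_v$ for $\xi\ne1$. By induction, $\theta_{k+1}=|d|_v\theta_k\neq0$ for all $k$. So the orbits never merge, a contradiction.

If $v$ is archimedean and $|t|_v$ is large, then $m_{k+1}\ge m_k^d/2$ for $k\geq1$, and hence $\theta_{k+1}\le2d\theta_k$. Also $\theta_1=O(1/|t|_v)$. On the other hand, $\theta_{n-1}=|1-\xi|\ge4/d$ for some $d$-th root of unity $\xi\ne1$. This gives the archimedean bound.
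\end{proof}

The next lemma deals with the second alternative of Theorem~\ref{uniform result}. It is the only place where \eqref{not real} is used.

\begin{lemma}
\label{real lines}
For $\eta>0$ and $\omega^{d-1}=1$, the set
$$E:=\{t\in\C:\ t=\omega\bar t\ \text{ and }\ G_{f_t}(c_1)=G_{f_t}(c_2)\ge\eta\}$$
is finite.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{real lines}]
The set $E$ lies on the line $\omega^{1/2}\R$. The functions $t\mapsto G_{f_t}(c_i)$ are continuous, and they are harmonic where positive. Their difference extends harmonically to $t=\infty$. If $E$ is infinite, it accumulates at a point of the line or at $\infty$. By real analyticity, there is then a compact interval $I$ of the line on which $G_{f_t}(c_1)=G_{f_t}(c_2)>0$. We may assume that $I$ contains no exceptional parameter.

Let $\Theta$ be large, and consider the points $t=\omega^{1/2}s\in I$ with $s\in\Q$ and $h(s)\le\Theta$. Their number is at least a positive constant times $e^{\Theta}$. For each of them, Proposition~\ref{equal rates} applies with $B=O(\Theta)$. Note that $\omega f_{\bar t}(z)=f_t(\omega z)$. So Lemma~\ref{unicritical curves} gives
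$$f_t^k(c_1)=f_t^k(c_2)\qquad\text{or}\qquad f_t^k(c_1)=\omega\,\overline{f_t^k(c_2)}=f_t^k(\omega\bar c_2)$$
with $k=O(\log\Theta)$. These equalities persist when $k$ increases, so one value of $k$ works for all the points considered.

If $c^d\ne c'^d$, then $f_t^k(c)-f_t^k(c')$ is a polynomial in $t$ with leading term $d^{k-1}(c^d-c'^d)t^{d^{k-1}-1}$. By $c_1^d\ne c_2^d$ and \eqref{not real}, neither of the two equations above is an identity. Together they have at most $2d^k=\Theta^{O(1)}$ solutions. This is a contradiction for large $\Theta$.
\end{proof}

Now suppose that the orbits merge at time $n$ for the parameter $t$, and put $D:=[\Q(t):\Q]$. By Theorem~\ref{bogomolov},
$$\hhat_{f_t}(c_1)=\hhat_{f_t}(c_2)\ge\varepsilon_0/2.$$
By Lemma~\ref{size of t}, $t$ is integral outside $S$, so only places above $S$ contribute to this height. Hence there is a place $v$ above $S$ with $G_{f_t,v}(c_1)\ge\eta:=\varepsilon_0/(2|S|)$.

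If $v$ is finite, then $|t|_v$ is bounded by Lemma~\ref{size of t}. Lemma~\ref{finite places} then shows that $D$ is at least a positive constant times $2^n$.

Suppose $v$ is archimedean. The hypotheses of the theorem are invariant under $\Gal(\Qbar/\Q)$, and $(c_1,c_2)$ has finitely many conjugates. So we may assume that $v$ is the usual absolute value. By Lemma~\ref{size of t}, Theorem~\ref{uniform result} applies with $B=O(D+n)$. In its second alternative, Lemma~\ref{unicritical curves} gives $t=\omega\bar t$ with $\omega^{d-1}=1$. By Lemma~\ref{real lines}, this happens for only finitely many $t$, which we discard. For all other $t$ we get
$$n\le C\log(D+n)+O(1),$$
where $C$ depends only on $d$.

In both cases $D\ge\varepsilon d^{\delta n}$, with $\delta>0$ depending only on $d$. Finally, $h(t)=O(n)=O(\log(2D))$, which gives the second inequality after decreasing $\varepsilon$.
\end{proof}

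\begin{thebibliography}{DGKNTY}

\bibitem[BD]{BD} M.~Baker and L.~DeMarco, \emph{Preperiodic points and unlikely intersections}, Duke Math. J. \textbf{159} (2011), 1--29.

\bibitem[BMS]{BMS} J.~P.~Bell, Y.~Matsuzawa and M.~Satriano, \emph{On dynamical cancellation}, arXiv:2106.11544.

\bibitem[BG]{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[BJS]{BJS} G.~Boxall, G.~Jones and H.~Schmidt, \emph{Rational values of transcendental functions and arithmetic dynamics}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem[DAO]{DAO} \emph{A proof of DAO}, preprint, arXiv:2612.28537.

\bibitem[DGKNTY]{DGKNTY} L.~DeMarco, D.~Ghioca, H.~Krieger, K.~D.~Nguyen, T.~J.~Tucker and H.~Ye, \emph{Bounded height in families of dynamical systems}, arXiv:1703.05365.

\bibitem[En]{Engstrom} H.~T.~Engstrom, \emph{Polynomial substitutions}, Amer. J. Math. \textbf{63} (1941), 249--255.

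\bibitem[GHN]{GHN} D.~Ghioca, L.-C.~Hsia and K.~D.~Nguyen, \emph{Simultaneously preperiodic points for families of polynomials in normal form}, arXiv:1610.09422.

\bibitem[GS]{GS} D.~Ghioca and N.~Shadgar, \emph{Collision parameters in higher-dimensional families of polynomials}, arXiv:2611.05785.

\bibitem[MS]{MS} A.~Medvedev and T.~Scanlon, \emph{Invariant varieties for polynomial dynamical systems}, Ann. of Math. (2) \textbf{179} (2014), 81--177.

\bibitem[Mi]{Milnor} J.~Milnor, \emph{On Latt\`es maps}, in: Dynamics on the Riemann sphere, Eur. Math. Soc., 2006, 9--43.

\bibitem[Ng]{Nguyen} K.~D.~Nguyen, \emph{Transcendence of polynomial canonical heights}, arXiv:2112.14937.

\bibitem[SY]{SY} S.~Saleh and J.~W.~Yap, \emph{Degree growth of iterates of curves and likely intersections}, arXiv:2609.20580.

\bibitem[Sc]{Schmidt} H.~Schmidt, \emph{Polynomial dynamics and local analysis of small and grand orbits}, arXiv:2009.07609.

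\bibitem[Xi]{Xie} J.~Xie, \emph{Algebraicity criteria, invariant subvarieties and transcendence problems from arithmetic dynamics}, Peking Math. J. \textbf{7} (2024).

\end{thebibliography}

\end{document}
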